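\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\ri{{\rm i}}
\def\re{{\rm e}}
\def\rd{{\rm d}}
\def\cond{{\rm cond}}

\begin{document}

\title[Attainable accuracy of time-parallel solvers]{The Attainable Accuracy of Time-Parallel Solvers for Initial Value Problems and Applications to Spectral Methods in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectral discretisations in time of $u'+Au=0$ lead to shifted linear systems with $A$. These can be solved all at once by diagonalisation, which is unstable, or one after another, which is stable. In this paper, we determine the optimal trade-off between work, parallelism and accuracy, over all discretisations and all algorithms built on such solves. Let $A$ be accretive, as in wave problems, and let $N=\|A\|/\pi$ on a time interval of unit length. We show that an algorithm making $\rho N$ solves in $r$ parallel rounds can asymptotically retain at most the fraction $\min\{1,\rho r/(\rho+r)\}$ of the working digits. We also construct algorithms that attain this fraction for every $\rho>1$ and $r\ge1$. The lower bound rests on a potential-theoretic inequality for rational approximation of $\re^{-\ri x}$, and the algorithm uses one extra round to move rounding errors past the final time. As an application, we prove that every stable, exponentially accurate discretisation with $O(N)$ unknowns in time has an exponentially ill-conditioned eigenvector matrix. For the Legendre dual-Petrov-Galerkin and Legendre collocation matrices of order $n$, we identify the growth rate as $(3.7640\ldots)^n$.
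\end{abstract}
\maketitle

\section{Introduction}

Spectral methods in time are well suited to oscillatory problems, but they couple all the unknowns in time. For the model problem
\begin{equation}\label{ivp}
u'(t)+Au(t)=0,\quad t\in(0,1);\qquad u(0)=u_0,
\end{equation}
the discrete system is usually reduced to a collection of shifted linear systems with $A$. Kong, Shen, Wang and Xiang \cite{KSWX} studied two such reductions for the Legendre dual-Petrov-Galerkin (LDPG) method. Diagonalisation makes all the solves independent, but in their experiments the error starts to grow at $16$ unknowns in time. The QZ decomposition is stable, but its solves are sequential. They identified the eigen-pairs through the generalised Bessel polynomials (GBPs), and observed that the condition number of the eigenvector matrix grows exponentially. They list a proof of such growth among the open questions arising from Trefethen and Trummer \cite{TT}. A larger question lies behind it: is the loss of accuracy a defect of particular schemes, or an unavoidable cost of parallelism in time?

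Much effort has gone into the design of better schemes; see the survey \cite{GWZ}. Maday and R{\o}nquist \cite{MR} obtained diagonalisable matrices from unequal time steps. Liu, Wang, Wu and Zhou \cite{LWWZ} found a second-order method with condition number $O(n^2)$. Another approach makes the time-stepping matrix $\alpha$-circulant or, equivalently, applies the trapezoidal rule to a Cauchy integral \cite{Bini,Lubich,BS,GLWYZ}. Balancing its two sources of error yields the square root of the unit roundoff. More digits can be gained by iteration \cite{GLWYZ,CSF}, or by using more frequencies than time steps \cite{BSS,KMZ}. Rational approximations of the exponential in partial fraction form give further parallel methods \cite{HBMW,CEMO}. Calvetti, Gallopoulos and Reichel \cite{CGR} reduced the cancellation in such forms by splitting them into sequential factors.

These works analyse specific algorithms. In exact arithmetic, Jawecki and Singh \cite{JS} showed that a unitary rational function of degree $n$ can approximate $\re^{\ri x}$ on $[-\omega,\omega]$ nontrivially only if $\omega<(n+1)\pi$. We know of no lower bound that accounts for rounding errors and applies to all algorithms. The closest result in spirit is the impossibility theorem of Platte, Trefethen and Kuijlaars \cite{PTK} for approximation from equispaced samples.

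The aim of this paper is to answer both questions. Put $N=\|A\|/\pi$, which is the number of time steps at two points per wavelength. Our main findings are as follows.
\begin{itemize}
\item[(i)] Suppose that an algorithm makes $\rho N$ shifted solves in $r$ rounds, and $o(N)$ consecutive products with $A$. With unit roundoff $\epsilon$, its error on a fixed wave problem is at least $\epsilon^{\theta+o(1)}$, where
\begin{equation}\label{law}
\frac1\theta=\max\Big\{1,\ \frac1\rho+\frac1r\Big\}.
\end{equation}
The shifts and coefficients are arbitrary, and may be chosen adaptively.
\smallskip
\item[(ii)] The exponent \eqref{law} is attained for all $\rho>1$ and $r\ge1$. Hence all digits can be retained if and only if $(\rho-1)(r-1)\ge1$. With $P$ solves per round, this means $r\ge N/P+1$: exactly one round more than the resolution of the waves requires.
\smallskip
\item[(iii)] Exponential accuracy forces exponential ill-conditioning of the eigenvector matrix, whatever the basis in time. For the two Legendre schemes in \cite{KSWX}, we find the exact exponential rate.
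\end{itemize}

The paper is arranged as follows. Section \ref{s2} introduces the model, states the main theorem and collects two lemmas. We prove the lower bound in Section \ref{s3}, and construct the optimal algorithm in Section \ref{s4}. Section \ref{s5} treats eigenvector matrices, and Section \ref{s6} contains some final remarks.

\section{Computational model and properties of Green's functions}\label{s2}

\subsection{Programs of shifted solves}
Let $A$ be an operator on a complex Hilbert space, and assume that
\[
{\rm Re}\,(Av,v)\ge0\ \text{ for all } v,\qquad \|A\|\le\omega,\qquad \|u_0\|=1;\qquad\text{put } N:=\omega/\pi .
\]
A \emph{program} starts from $v_0=u_0$ and forms each of $v_1,v_2,\ldots$ from earlier vectors by one of three operations. Each operation may commit an arbitrary error of the stated size.
\begin{itemize}
\item[(L)] A linear combination $\sum_i c_iv_i$, with error at most $\epsilon\sum_i|c_i|\,\|v_i\|$.
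\item[(M)] A product $Av_i$, with error at most $\epsilon\|A\|\,\|v_i\|$.
\item[(S)] A solve $(A-\ri pI)^{-1}v_i$, where $p\in\mathbb C$ and the inverse exists, with error at most $\epsilon\|(A-\ri pI)^{-1}\|\,\|v_i\|$.
\end{itemize}
A \emph{path} is a sequence of operations, each of which uses the result of the preceding one. The program has $r$ \emph{rounds} if no path contains more than $r$ solves. It has \emph{product depth} $d$ if no path contains more than $d$ products. Some solves are \emph{independent} if no path contains two of them. Grouping each solve by the largest number of solves on a path ending at it splits all the solves into $r$ independent families.

We write $W$ for the number of solves. Diagonalisation has $r=1$, while the QZ method has $r=W$. Some restriction on $d$ is needed, since explicit time stepping solves \eqref{ivp} sequentially without any solve.

The lower bound uses a single \emph{test problem}. Let
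\[
\Sigma=[-\omega,\omega],\qquad \rd\mu=\frac{\rd x}{\pi\sqrt{\omega^2-x^2}},
\]
and let $\xi_1,\xi_2,\ldots$ be independent uniform random signs. On the space of square-integrable functions of $(x,\xi)$, we take $Av=\ri xv$ and $u_0=1$, so that $u(1)=\re^{-\ri x}$. The exact result of the $k$th operation is multiplied by $1+\epsilon\xi_k$, which is an admissible error.

We put $\Lambda=\log(1/\epsilon)$ and consider the regime of many wavelengths and many digits:
\begin{equation}\label{regime}
\omega\to\infty,\qquad \log\omega=o(\Lambda),\qquad \Lambda=o(\omega).
\end{equation}

\begin{theorem}\label{main}
Fix an integer $r\ge1$ and a real number $\rho>0$, and define $\theta$ by \eqref{law}. In the regime \eqref{regime}, consider programs with at most $\rho N$ solves, $r$ rounds and product depth $o(N)$.
\begin{itemize}
\item[(i)] On the test problem, every such program computes $u(1)$ with error at least $\epsilon^{\theta+o(1)}$.
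\item[(ii)] If $\rho>1$, there is such a program, with $\lfloor\rho N/r\rfloor$ solves per round, whose error is at most $\epsilon^{\theta-o(1)}$ for all $A$, all $u_0$ and all admissible rounding errors. It delivers this accuracy at every point of a uniform grid on $[0,1]$ with $(1+o(1))N$ steps.
\item[(iii)] If $\rho<1$, the error on the test problem is bounded below by a positive constant.
\end{itemize}
\end{theorem}

Some values of $\theta$ are listed below.
\[
\begin{array}{c|ccc}
 & r=1 & r=2 & r=3\\ \hline
\rho\downarrow1 & 1/2 & 2/3 & 3/4\\
\rho=3/2 & 3/5 & 6/7 & 1\\
\rho=2 & 2/3 & 1 & 1
\end{array}
\]

\begin{rem}
The test problem and its errors are fixed in advance, and (i) holds for every choice of scalars. It therefore covers methods that compute their shifts and coefficients from inner products, such as rational Krylov methods and preconditioned GMRES. For a program with prescribed scalars, the same bound holds for a scalar equation $u'+\ri xu=0$ with some $x\in\Sigma$ and some choice of signs, since a mean does not exceed a supremum.
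\end{rem}

\subsection{Green's functions}
Let $g(z,p)$ be the Green's function of $\overline{\mathbb C}\setminus\Sigma$. We write $z=x+\ri y$, and denote the upper half-plane by $\mathbb H$ and the unit disc by $\mathbb D$. Here and in Section \ref{s3}, $\|f\|$ is the $L^2(\mu)$-norm of a function $f$ on $\Sigma$, and $\omega\ge1$. We use the standard facts of potential theory in \cite{Ransford}.

The measure $\mu$ is the harmonic measure of $\Sigma$ at infinity. Writing $z=\omega\cosh(g(z,\infty)+\ri\phi)$, we find that
\begin{equation}\label{ginf}
|z|\le\omega\re^{g(z,\infty)},\qquad y\le\omega\sinh g(z,\infty).
\end{equation}
The density of harmonic measure at $p$ on the upper side of $\Sigma$ is $\partial_yg(x+\ri0,p)/(2\pi)$. Hence
\begin{equation}\label{flux}
\partial_yg(x+\ri0,p)\ge0,\qquad \int_\Sigma\partial_yg(x+\ri0,p)\,\rd x\le2\pi .
\end{equation}
The first lemma is an $L^2$ form of the Bernstein--Walsh inequality.

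\begin{lemma}\label{BW}
Let $f$ be rational, and let $G_f$ be a finite sum of functions $g(\cdot,p)$, $p\notin\Sigma$, which includes all poles of $f$ in $\overline{\mathbb C}$ with their multiplicities. Let $h_f$ be harmonic in $\overline{\mathbb C}\setminus\Sigma$ with boundary values $|f|^2$. Then
\[
|f|^2\re^{-2G_f}\le h_f,\qquad\text{and}\qquad h_f(z)\le3\omega\|f\|^2\quad\text{for } y\ge1 .
\]
\end{lemma}
\begin{proof}
The function $|f|^2\re^{-2G_f}$ extends to a subharmonic function with boundary values $|f|^2$, which gives the first bound. Harnack's inequality gives $h_f(z)\le\coth(g(z,\infty)/2)\,h_f(\infty)$. We have $h_f(\infty)=\|f\|^2$, and by \eqref{ginf} the factor is at most $1+2\omega$ when $y\ge1$.
\end{proof}

The second lemma is a version of Beurling's projection estimate. We include the proof to record the constants.

\begin{lemma}\label{Beur}
Let $V=h+\sum_jg_{\mathbb D}(\cdot,w_j)$, where $h\ge0$ is harmonic in $\mathbb D$, $g_{\mathbb D}$ is the Green's function of $\mathbb D$, and the sum is finite. Suppose that $\sup_{|w|=s}V(w)\ge\ell\ge0$ for all $s\in(0,1)$ outside a set of measure at most $\gamma>0$. Then $V(0)\ge\ell(1-2\gamma^{1/4})$.
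\end{lemma}
\begin{proof}
We may assume that all $w_j\ne0$. Put
\[
V^*(w)=h(0)\,{\rm Re}\frac{1+w}{1-w}+\sum_jg_{\mathbb D}(w,|w_j|).
\]
Harnack's inequality and the formula for $g_{\mathbb D}$ give $V(w)\le V^*(|w|)$, and $V^*(-s)\le V^*(0)=V(0)$ for $0<s<1$.

The map $w\mapsto2\sqrt w/(1+w)$ takes $\mathbb D\setminus[0,1)$ onto $\mathbb H$. It takes the two sides of the slit onto $(-1,1)$, and the negative radius onto the positive imaginary axis. Its derivative on the slit is at most $s^{-1/2}$ in modulus, so the exceptional radii go to a set of length at most $4\sqrt\gamma$. On the rest of $(-1,1)$, the transplanted function $V^*$ is at least $\ell$. Poisson's inequality at the point $\ri b$ yields
\[
V(0)\ge\ell\Big(1-\frac{2b}\pi-\frac{4\sqrt\gamma}{\pi b}\Big).
\]
Taking $b=\sqrt2\,\gamma^{1/4}$ completes the proof.
\end{proof}

\section{Lower bounds for arbitrary programs}\label{s3}

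In this section, we prove a non-asymptotic inequality for rational functions, and then apply it to programs.

\subsection{A rational approximation problem}
Let $1\le P\le W$, $d\ge0$ and $p_1,\ldots,p_W\in\mathbb C\setminus\Sigma$, and put $q(x)=\prod_{j>P}(x-p_j)$. We consider sums
\begin{equation}\label{split}
R=\sum_{j=0}^PR_j,\qquad R_0=\frac{f_0}{q},\qquad R_j=\frac{f_j}{(x-p_j)\,q}\quad(1\le j\le P),
\end{equation}
where the $f_j$ are polynomials of degree at most $W-P+d$. Thus each term involves at most one of the first $P$ poles.

\begin{theorem}\label{core}
Suppose that \eqref{split} satisfies
\[
\|R-\re^{-\ri x}\|\le\re^{-L},\qquad \sum_{j=1}^P\|R_j\|^2\le\kappa^2,\qquad \kappa\ge1,
\]
and that $L_*:=L-\log(29\sqrt\omega)>0$. Put $K=\log\big(700(\omega P)^{3/2}L^4\kappa\big)$ and $\lambda=K/L_*$. Then
\begin{equation}\label{coreineq}
N+P\le(1+\lambda)(W+d+1)+\sqrt{\lambda LN}.
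\end{equation}
\end{theorem}

\begin{proof}
Let $\chi(z)$ be the harmonic measure of $\mathbb R\setminus\Sigma$ in $\mathbb H$, and define
\[
G_0=\sum_{j>P}g(\cdot,p_j)+(d+1)g(\cdot,\infty),\qquad G=G_0+\sum_{j\le P}g(\cdot,p_j),\qquad V=G+L\chi .
\]
The bound on $\kappa$ allows $R$ to grow off the real axis only like $\re^{G_0}$. The accuracy forces $R$ to follow $\re^{-\ri z}$ until $V$ is nearly $L$. We shall compare these two facts.

\smallskip
\emph{Step 1: growth of $R$.} Let $\sigma=1/(32PL^4)$. Let $X$ be the union of the pseudo-hyperbolic discs $\{|z-p_j|<\sigma|z-\bar p_j|\}$ over those $j\le P$ with $p_j\in\mathbb H$. If $y\ge1$ and $z\notin X$, then $|z-p_j|\ge\sigma$ for every $j\le P$. By \eqref{ginf},
\[
\frac{\omega+|p_j|}{|z-p_j|}\le1+\frac{\omega+|z|}{\sigma}\le\frac{3\omega}\sigma\,\re^{g(z,\infty)} .
\]
Apply Lemma \ref{BW} to $(x-p_j)R_j$, with $G_f=G_0-g(\cdot,\infty)$. The norm of this function is at most $(\omega+|p_j|)\|R_j\|$, so
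\[
|R_j(z)|\le\sqrt{3\omega}\,\|R_j\|\,\frac{3\omega}{\sigma}\,\re^{G_0(z)} .
\]
We have $\sum_{j\ge1}\|R_j\|\le\sqrt P\kappa$ and $\|R\|\le2$, and therefore $\|R_0\|\le3\sqrt P\kappa$. Applying the lemma to $R_0$ as well, and adding, we obtain
\begin{equation}\label{growth}
|R(z)|\le6\sqrt{3\omega P}\,\kappa\,\frac\omega\sigma\,\re^{G_0(z)}\le\tfrac12\,\re^{K+G_0(z)},\qquad y\ge1,\ z\notin X.
\end{equation}

\smallskip
\emph{Step 2: continuation of the accuracy.} Put $F(z)=R(z)\re^{\ri z}-1$. By Lemma \ref{BW}, $|F|^2\re^{-2G}\le2h_R+2$ on the closed upper half-plane. Hence $|F|^2\re^{-2V}$ is bounded and subharmonic in $\mathbb H$.

For $y\ge1$, the Poisson kernel $\mathcal P_z$ is at most $1/\pi$, and $\rd x\le\pi\omega\,\rd\mu$ on $\Sigma$. Thus
\begin{align*}
|F(z)|^2\re^{-2V(z)}&\le\int_\Sigma|F|^2\mathcal P_z\,\rd x+\re^{-2L}\int_{\mathbb R\setminus\Sigma}(2h_R+2)\mathcal P_z\,\rd x\\
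&\le\re^{-2L}\big(\omega+2h_R(z)+2\big)\le27\omega\,\re^{-2L}.
\end{align*}
In particular,
\begin{equation}\label{acc}
y\ge1,\ \ |F(z)|\ge\tfrac12\quad\Longrightarrow\quad V(z)\ge\ell:=L-\tfrac12\log(108\omega).
\end{equation}

\smallskip
\emph{Step 3: removal of the exceptional discs.} Consider the open set
\[
\mathcal Z=\{z\in\mathbb H:\ y>K+G_0(z)\}\subset\{y>K\}.
\]
Note that $K>1$. On $\mathcal Z\setminus X$, \eqref{growth} gives $|R\re^{\ri z}|\le1/2$, so $V\ge\ell$ by \eqref{acc}. We claim that
\begin{equation}\label{onZ}
V\ge L_*\quad\text{on }\overline{\mathcal Z}.
\end{equation}
The function $y-K-G_0$ is subharmonic in $\mathbb H$, positive on $\mathcal Z$ and zero on $\partial\mathcal Z$. By the maximum principle, every component of $\mathcal Z$ is unbounded.

Fix $z_0\in\mathcal Z$, and map $\mathbb H$ conformally onto $\mathbb D$ with $z_0\mapsto0$. The image of the component containing $z_0$ meets every circle $|w|=s$ with $0<s<1$. Each disc of $X$ becomes a Euclidean disc of radius at most $\sigma$. The circles that meet the image of $X$ therefore have radii in a set of measure at most $\gamma=2P\sigma=(2L)^{-4}$.

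The function $V$ is nonnegative, and harmonic apart from finitely many logarithmic poles, so it has the form required in Lemma \ref{Beur}. That lemma gives
\[
V(z_0)\ge\ell(1-1/L)\ge\ell-1\ge L_* .
\]
As $V$ is continuous with values in $[0,\infty]$, \eqref{onZ} follows.

\smallskip
\emph{Step 4: comparison of fluxes.} The function
\[
\Psi=G_0+\lambda V-y
\]
is superharmonic, and $\Psi\ge-K$ on $\mathbb H\setminus\overline{\mathcal Z}$. On $\partial\mathcal Z$ we have $\Psi\ge-K+\lambda L_*=0$, and on $\mathbb R$ the lower limits of $\Psi$ are nonnegative. The extended minimum principle, with exceptional point $\infty$, shows that $\Psi\ge0$ on $\mathbb H\setminus\overline{\mathcal Z}$. This set contains the strip $0<y<K$.

Since $\Psi$ vanishes on $(-\omega,\omega)$, we have $\partial_y\Psi(x+\ri0)\ge0$ there. That is,
\[
1\le\partial_yG_0+\lambda\,\partial_yG+\frac{t}\pi\Big(\frac1{\omega-x}+\frac1{\omega+x}\Big),\qquad t:=\lambda L .
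\]
If $t\ge\omega$, then \eqref{coreineq} is trivial. Otherwise, we integrate over $|x|\le\omega-t$ and use \eqref{flux}. The sum $G$ has $W+d+1$ terms and $G_0$ has $P$ fewer, so
\[
N+P\le(1+\lambda)(W+d+1)+\frac t\pi+\frac t{\pi^2}\log\frac{2\omega}t .
\]
Since $\log s\le\sqrt s$, the last two terms add up to at most $(\pi^{-1}+\sqrt2\,\pi^{-2})\sqrt{\omega t}\le\sqrt{tN}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i) and (iii)}
We regard the last vector of the program as its output, and denote its error on the test problem by $\mathcal E$. The output equals
\[
\sum_\gamma R_\gamma(x)\prod_{k\in\gamma}(1+\epsilon\xi_k),
\]
where $\gamma$ runs over the paths from $v_0$ to the output. Each $R_\gamma$ is a monomial of degree at most $d$, divided by the factors $x-p$ of the solves on $\gamma$. Put $R=\sum_\gamma R_\gamma$ and $R^{[k]}=\sum_{\gamma\ni k}R_\gamma$. Distinct products of the $\xi_k$ are orthonormal, so
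\begin{equation}\label{walsh}
\mathcal E^2\ge\|R-\re^{-\ri x}\|^2+\epsilon^2\sum_k\|R^{[k]}\|^2 .
\end{equation}
For the last operation $R^{[k]}=R$, which shows that $\mathcal E\ge\epsilon/2$.

We first prove (iii). The function ${\rm Re}\,R$ changes sign at most $2W+d$ times on $\Sigma$, and $\Sigma$ contains at least $2N-2$ intervals $(k\pi,k\pi+\pi)$. On such an interval without a sign change, $\int|{\rm Re}\,R-\cos x|^2\,\rd x\ge\pi/4$. As $\rd\mu\ge\rd x/(\pi\omega)$,
\begin{equation}\label{nyq}
\mathcal E^2\ge\frac{2N-2-2W-d}{4\omega}.
\end{equation}
For $\rho<1$, the right-hand side is at least $(1-\rho)/(2\pi)-o(1)$.

We turn to (i). If $\theta=1$, it follows from $\mathcal E\ge\epsilon/2$. Otherwise, suppose that $\mathcal E\le\epsilon^{\theta'}$ along a subsequence, for some fixed $\theta'\in(\theta,1)$. Then $W\ge1$ by \eqref{nyq}.

Choose $P\ge W/r$ independent solves, and label their shifts $p_1,\ldots,p_P$. Let $R_j$ be the sum of $R_\gamma$ over the paths through the $j$th of them, and let $R_0$ be the sum over the remaining paths. No path contains two of these solves, so $R$ has the form \eqref{split}. By \eqref{walsh}, Theorem \ref{core} applies with $L=\theta'\Lambda$ and $\kappa=\epsilon^{\theta'-1}$.

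In the regime \eqref{regime}, we have $1+\lambda\to1/\theta'$ and $\sqrt{\lambda LN}=o(N)$. Therefore
\[
N\le\Big(\frac1{\theta'}-\frac1r\Big)W+o(N)\le\Big(\frac1{\theta'}-\frac1r\Big)\rho N+o(N).
\]
This gives $1/\rho+1/r\le1/\theta'$, which contradicts $\theta'>\theta$. \qed

\section{An optimal time-parallel algorithm}\label{s4}

In this section, we construct a solver for one-step recurrences, analyse its rounding errors, and apply it to \eqref{ivp}. The letter $C$ denotes absolute constants.

\subsection{The algorithm}
Consider the recurrence
\begin{equation}\label{rec}
A_0U_l=A_1U_{l-1}+F_l,\quad 0\le l<n,\qquad U_{-1}=0,
\end{equation}
where $\|A_0^{-1}\|\le1$, $\|A_1A_0^{-1}\|\le1$ and $\|A_0\|\le b$. We identify a sequence with its generating function $S(\zeta)=\sum_lS_l\zeta^l$, and write
\[
\|S\|_1=\sum_l\|S_l\|,\qquad \|S\|_\tau=\sum_l\tau^l\|S_l\|.
\]
Put $\mathcal A(\zeta)=A_0-\zeta A_1$. Then the $U_l$ are the first $n$ Taylor coefficients of $\mathcal A^{-1}F$. All Taylor coefficients of $\mathcal A^{-1}$, $A_0\mathcal A^{-1}$ and $A_1\mathcal A^{-1}$ have norm at most one.

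Let $W=rP\ge n$ and $m=\max\{0,n-(r-1)P\}$. For $0<\tau<1$, we put $a=\zeta^P$ and
\[
\alpha=\tau^P,\qquad a_k=\alpha\re^{2\pi\ri k/r},\qquad q_k=a-a_k,\qquad \Pi_k=q_1\cdots q_k .
\]
Thus $\Pi_0=1$ and $\Pi_r=\zeta^W-\tau^W$. We also need the polynomials
\[
c_k=\frac1a\Big(1-\prod_{k<i\le r}\Big(1-\frac a{a_i}\Big)\Big),\qquad 1\le k\le r.
\]
Starting from the polynomial $S^0=F$, we do the following for $k=1,\ldots,r$.
\begin{itemize}
\item[1.] At the $P$ zeros $\zeta_j$ of $q_k$, solve $\mathcal A(\zeta_j)Y_j=S^{k-1}(\zeta_j)$ in parallel. Form the interpolant $Z^k$ of degree less than $P$, with coefficients $Z^k_l=P^{-1}\sum_j\zeta_j^{-l}Y_j$.
\item[2.] Compute the residual, and divide it by $q_k$:
\[
S^{k-1}-\mathcal AZ^k=q_kQ^k+E^k,\qquad\deg E^k<P.
\]
\item[3.] Split $E^k=E^k_-+E^k_+$ into its terms of degree less than $m$ and the rest. Put
\[
S^k=Q^k+c_kE^k_+ .
\]
\end{itemize}
The output consists of the first $n$ coefficients of $\widehat U=\sum_{k=1}^r\Pi_{k-1}Z^k$.

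Step 1 is the usual $\alpha$-circulant solve. In exact arithmetic $E^k=0$, and $\widehat U$ is the Newton form of the interpolant of $\mathcal A^{-1}F$ at the zeros of $\Pi_r$. The new ingredient is Step 3, which feeds the effect of rounding errors into the later rounds without any additional solve. It rests on the identity
\begin{equation}\label{key}
\Pi_{k-1}(1-q_kc_k)=\gamma_k\,a^{r-1}+a_k\frac{\Pi_{k-1}-\Pi_{k-1}(0)}{a},\qquad \gamma_k=\prod_{i>k}\frac{-1}{a_i}.
\end{equation}
Indeed, the left-hand side equals $(a_k\Pi_{k-1}+\gamma_k\Pi_r)/a$, and $\Pi_r=a^r-\alpha^r$. The constant terms in this numerator cancel, because the quotient is a polynomial.

On multiplying \eqref{key} by $E^k_+$, the first term moves the error past the final time, and the second damps it by the factor $\alpha$.

\subsection{Rounding error analysis}

\begin{theorem}\label{alg}
Suppose that $A_0v$, $A_1v$ and $\mathcal A(\zeta)^{-1}v$, $|\zeta|=\tau$, are computed with errors at most $\epsilon_1\|v\|$, where $\epsilon_1\ge\epsilon$. Suppose that linear combinations obey {\rm(L)}. Put $\nu=bP^2\epsilon_1$, assume that $2^{2r+1}\nu\le1$, and take $\tau=(2^r\nu)^{1/(W+m)}$. Then the computed output satisfies
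\[
\max_{0\le l<n}\|\widehat U_l-U_l\|\le C^r\,\nu^{\min\{1,\,W/(n+P)\}}\,\|F\|_1 .
\]
\end{theorem}

\begin{proof}
Since $m\le P$, we have $\alpha\le1/2$. Hence $\|\mathcal A(\zeta)^{-1}\|\le(1-\tau)^{-1}\le2P$ for $|\zeta|=\tau$. Note also that $2^r\nu\le\tau^W=\alpha^r$. Below, $S^k,Z^k,Q^k,E^k$ denote the computed quantities. We examine round $k$, with $s=\|S^{k-1}\|_1$.

\smallskip
\emph{Step 1.} Let $Z$ be the exact interpolant of $\mathcal A^{-1}S^{k-1}$ at the zeros of $q_k$. Its coefficients are $Z_l=\sum_{i\ge0}a_k^i(\mathcal A^{-1}S^{k-1})_{l+iP}$. Consequently, $Z_l$, $A_0Z_l$ and $A_1Z_l$ have norm at most $2s$.

Each $Y_j$ has norm at most $CPs$ and error at most $CP\epsilon_1s$. Thus $\|Z^k_l-Z_l\|\le CP\epsilon_1s\,\tau^{-l}$, and
\begin{equation}\label{Zerr}
b\|Z^k-Z\|_\tau\le C\nu s,\qquad b\|Z^k-Z\|_1\le C\nu s/\alpha\le Cs.
\end{equation}
In particular, all coefficients of $Z^k$, $A_0Z^k$ and $A_1Z^k$ have norm at most $Cs$.

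\smallskip
\emph{Step 2.} The residual $D=S^{k-1}-\mathcal AZ^k$ satisfies $\|D\|_1\le CPs$, and it is computed with an error at most $CP\epsilon_1s$ in this norm. We form the quotient and remainder by
\[
Q^k_l=\sum_{i\ge1}a_k^{i-1}D_{l+iP},\qquad E^k_l=\sum_{i\ge0}a_k^iD_{l+iP}.
\]
Including the errors of these sums, we get
\begin{equation}\label{div}
S^{k-1}-\mathcal AZ^k=q_kQ^k+E^k+\Delta^k,\qquad\|\Delta^k\|_1\le C\nu s .
\end{equation}
The terms of $D$ of degree at least $P$ come only from $S^{k-1}$ and $A_1Z^k_{P-1}$. Therefore $\|Q^k\|_1\le Cs$.

Since $q_k$ divides $S^{k-1}-\mathcal AZ$, the polynomial $E^k$ is the remainder of $\mathcal A(Z-Z^k)-\Delta^k$ modulo $q_k$. Taking this remainder does not increase $\|\cdot\|_\tau$, because $|a_k|=\tau^P$. By \eqref{Zerr} and \eqref{div},
\begin{equation}\label{Eest}
\|E^k\|_\tau\le C\nu s,\qquad\|E^k_-\|_1\le C\nu\tau^{-m}s,\qquad\|E^k_+\|_1\le C\nu s/\alpha .
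\end{equation}

\smallskip
\emph{Step 3.} We have $\|c_k\|_1\le(2/\alpha)^{r-1}$, so that
\[
\|c_k\|_1\|E^k_+\|_1\le C2^r\nu\alpha^{-r}s\le Cs .
\]
It follows that $S^k=Q^k+c_kE^k_++\widetilde\Delta^k$ with $\|\widetilde\Delta^k\|_1\le C\epsilon s$, and that $\|S^k\|_1\le Cs$. By induction, $\|S^k\|_1\le C^k\|F\|_1$.

\smallskip
\emph{The total error.} Forming the coefficients of $\widehat U$ from the $Z^k$ costs an error at most $C^r\epsilon\|F\|_1$, so we may take this last sum to be exact. Telescoping gives
\begin{align*}
F-\mathcal A\widehat U&=\Pi_rS^r+\sum_{k=1}^r\Pi_{k-1}\big(S^{k-1}-\mathcal AZ^k-q_kS^k\big)\\
&=\Pi_rS^r+\sum_{k=1}^r\Pi_{k-1}\big(E^k_-+\Delta^k-q_k\widetilde\Delta^k\big)+\sum_{k=1}^r\Pi_{k-1}(1-q_kc_k)E^k_+ .
\end{align*}
For $l<n$, the error $\|U_l-\widehat U_l\|$ is at most the sum of the norms of the coefficients of degree less than $n$ on the right. We bound the three terms in turn, using $\|\Pi_k\|_1\le2^k$.

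In the first term, $\zeta^WS^r$ does not contribute, and the rest has norm $\tau^W\|S^r\|_1$. By \eqref{Eest}, the second term contributes at most $C^r\nu\tau^{-m}\|F\|_1$.

In the third term we use \eqref{key}. The polynomial $a^{r-1}E^k_+$ has only terms of degree at least $(r-1)P+m\ge n$, so it does not contribute. The remaining part has norm at most $\sum_k2^k\alpha\|E^k_+\|_1\le C^r\nu\|F\|_1$.

Since $\nu\tau^{-m}\le\tau^W$, the total is at most $C^r\tau^W\|F\|_1$. Finally, $W/(W+m)=\min\{1,W/(n+P)\}$.
\end{proof}

\begin{rem}
For the Crank--Nicolson scheme with step $h$, we have $A_0=I+hA/2$ and $A_1=I-hA/2$. Then $\mathcal A(\zeta)^{-1}v$ is a single shifted solve, and we may take $b=1+h\omega/2$ and $\epsilon_1=C(P+b)\epsilon$. Thus $r$ rounds of $P$ solves advance $(r-1)P$ steps with an error proportional to $\epsilon$. For comparison, two $\alpha$-circulant iterations on each window advance $rP/2$ steps.
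\end{rem}

\subsection{Proof of Theorem \ref{main} (ii)}
Put
\[
\delta=(\Lambda/N)^{1/2},\qquad n=\lceil(1+\delta)N\rceil+1,\qquad h=\frac1{n-1},\qquad P=\lfloor\rho N/r\rfloor .
\]
Then $\delta\to0$, $h\omega\le\pi(1-\delta/2)$, and eventually $W=rP\ge n$. We apply Theorem \ref{alg} with $A_0=I$, $A_1=\re^{-hA}$ and $F=u_0$, so that $U_l=u(lh)$. It remains to supply the routines. Let $J=\lceil2\pi\Lambda/\delta\rceil$, and note that $J=o(N)$ and $J\epsilon\to0$.

Since $\|hA\|\le\pi$, the Taylor polynomial of degree $J$ computes $A_1v$ with error at most $C\epsilon\|v\|$.

For the resolvent, write $\zeta=\re^{-q}$ with $|{\rm Im}\,q|\le\pi$, and put $X=qI+hA$. The choice of $\tau$ gives
\[
\frac{\log2}P\le{\rm Re}\,q=\log\frac1\tau\le\frac\Lambda N=\delta^2 .
\]
Hence $\|X^{-1}\|\le2P$. For small $\delta$, we also have $|q|+h\omega\le2\pi\vartheta$, where $\vartheta=1-\delta/(2\pi)$. The Bernoulli series $x/(1-\re^{-x})=\sum_l\beta_lx^l$ satisfies $|\beta_l|\le4(2\pi)^{-l}$, and it yields
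\[
\mathcal A(\zeta)^{-1}v=(I-\re^{-X})^{-1}v=\sum_{l\ge0}\beta_lw_l,\qquad w_0=X^{-1}v,\quad w_l=qw_{l-1}+hAw_{l-1}.
\]
We truncate this series at $l=J$, which requires one solve and $J$ products. As $\vartheta^J\le\epsilon$, the truncation error is at most $CP\delta^{-1}\epsilon\|v\|$. By induction, the computed $w_l$ has error at most
\[
2P\big((1+3\epsilon)^{l+1}-1\big)(2\pi\vartheta)^l\|v\|\le CP(l+1)\epsilon(2\pi\vartheta)^l\|v\| .
\]
Summing over $l$, we see that we may take $\epsilon_1=CP\delta^{-2}\epsilon$.

The program has $r$ rounds of $P$ solves, and product depth at most $2rJ=o(N)$. In the regime \eqref{regime}, $\nu=\epsilon^{1-o(1)}$ and $W/(n+P)\to\rho r/(\rho+r)$. Theorem \ref{alg} now gives the result. \qed

\begin{rem}
At the level of recurrences, some of these exponents come from known devices. For $r=1$, it suffices to oversample a contour rule \cite{Lubich,BSS,KMZ}. For $\rho\downarrow1$, one can restart it on $r$ windows, and for $\rho=r=2$ one step of iterative refinement suffices. Theorem \ref{main} (i) shows that these three procedures are optimal. The intermediate cases use Step 3.
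\end{rem}

\section{Conditioning of eigenvector matrices}\label{s5}

We now return to the diagonalisation technique. Condition numbers refer to the Euclidean norm $|\cdot|$.

\subsection{General time discretisations}
Consider a scheme with $n$ unknowns in time which, for $A=\ri x$ and $u_0=1$, reads
\begin{equation}\label{scheme}
(I_n+\ri xM)U(x)=b_0+xb_1,\qquad u(1)\approx R(x)=c_0+c^\top U(x).
\end{equation}
Galerkin, collocation and multistep schemes on arbitrary grids take this form after multiplication by the inverse of their derivative matrix. We assume that \eqref{scheme} is uniquely solvable for $x\in\Sigma$. We also assume the weak stability condition that $\Gamma:=|c|\max_\Sigma|U(x)|$ grows at most polynomially in $\omega$.

\begin{theorem}
Let $M=E\,{\rm diag}(\lambda_j)E^{-1}$, let $n\le\rho N$ with $\rho$ fixed, and suppose that $|R(x)-\re^{-\ri x}|\le\re^{-L}$ on $\Sigma$. Then the following hold as $\omega\to\infty$.
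\begin{itemize}
\item[(i)] If $L=c_1\omega$ with $c_1>0$ fixed, then $\cond(E)\ge\re^{c_2\omega}$ for some $c_2>0$.
\item[(ii)] If $\log\omega=o(L)$ and $L=o(\omega)$, then $\cond(E)\ge\re^{(1-o(1))L/\rho}$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $R_0=c_0$ and $R_j=(E^\top c)_j(E^{-1}U)_j$. Each $R_j$ is a linear polynomial divided by $1+\ri x\lambda_j$. Thus \eqref{split} holds with $P=W=n$ and $d=2$, where $p_j\notin\Sigma$ is arbitrary if $\lambda_j=0$. Moreover, $\sum_{j\ge1}|R_j|^2\le\Gamma^2\cond(E)^2$ on $\Sigma$. Theorem \ref{core}, with $\kappa=\max\{1,\Gamma\}\cond(E)$, gives
\[
N\le\lambda(n+3)+3+\sqrt{\lambda LN},\qquad \lambda L_*=\log\cond(E)+O(\log\omega).
\]
In case (i), this keeps $\lambda$ away from zero. In case (ii), it gives $\lambda\ge(1-o(1))/\rho$.
\end{proof}

\subsection{The LDPG and Legendre collocation matrices}
In this subsection, $B_k^{(\alpha)}$ denotes the GBP
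\[
B_k^{(\alpha)}(z)=\sum_{j=0}^k\binom kj\frac{\Gamma(k+j+\alpha-1)}{\Gamma(k+\alpha-1)}\Big(\frac z2\Big)^j,\qquad B_k:=B_k^{(2)} .
\]
Let $M_3$ be the LDPG mass matrix of order $n$ for the first-order problem, and let $M_2$ be the mass matrix associated with collocation at the Legendre points. Their nonzero entries, indexed from zero, are
\begin{gather*}
(M_2)_{00}=1,\qquad (M_2)_{k,k\mp1}=\pm\frac1{2k+1},\qquad (M_3)_{kk}=\frac2{(2k+1)(2k+3)},\\
(M_3)_{k,k-1}=\frac k{(k+1)(2k+1)},\qquad (M_3)_{k,k+1}=-\frac{k+2}{(k+1)(2k+3)} .
\end{gather*}
We take three facts from \cite[Sections 2 and 3]{KSWX}. First, the vector $\mathbf b=(B_k^{(\alpha)}(z))_{0\le k<n}$ satisfies
\begin{equation}\label{jac}
-z\mathbf b=M_\alpha\mathbf b-t_nB_n^{(\alpha)}(z)\,\mathbf e_n,\qquad \alpha=2,3,
\end{equation}
where $\mathbf e_n$ is the last unit vector and $t_n$ is a constant of exact order $1/n$. Second, for $n\ge2$ the zeros of $B_n^{(\alpha)}$ are simple and, by the bounds of de Bruin, Saff and Varga \cite{BSV}, satisfy
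\begin{equation}\label{zeros}
\frac1{2n}\le|z|\le\frac2n,\qquad {\rm Re}\,(-z)\ge\frac1{Cn^2}.
\end{equation}
Third, the collocation differentiation matrix is $D=\Psi^{-1}M_2^{-1}\Psi$. Here $\Psi_{jk}=P_j(x_k)\omega_k/\sqrt2$, where $P_j$ are the Legendre polynomials and $x_k,\omega_k$ are the Gauss nodes and weights.

For ${\rm Re}\,w>0$, put
\[
\phi(w)=\frac w{1+\sqrt{1+w^2}},\qquad\eta(w)=\sqrt{1+w^2}+\log\phi(w).
\]
Let $w_*=0.6627434\ldots$ be the positive zero of $\eta$, which is the Laplace limit constant. We write $f\approx g$ if both $f/g$ and $g/f$ are bounded by a fixed power of $n$ for large $n$.

\begin{theorem}\label{rate}
Let $E$ be the eigenvector matrix, with unit columns, of $M_3$, $M_2$ or $D$. Then
\[
\cond(E)\approx\re^{2w_*n},\qquad \re^{2w_*}=3.7640\ldots .
\]
\end{theorem}

\begin{proof}
The matrix $\Psi$ is an orthogonal matrix scaled by the diagonal factors $(2j+1)^{-1/2}$ and $\omega_k^{1/2}$, and $2/n^2\le\omega_k\le2$. Hence $\cond(\Psi)\approx1$, and it suffices to treat $M_\alpha$.

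For a zero $z$ of $B_n^{(\alpha)}$, let $\mathbf l$ be the left eigenvector, and put $\kappa(z)=|\mathbf l|\,|\mathbf b|/|\mathbf l^\top\mathbf b|$. These numbers are the norms of the rows of $E^{-1}$, so $\cond(E)\approx\max_z\kappa(z)$.

\smallskip
\emph{Step 1: reduction to one polynomial value.} The matrix ${\rm diag}(\gamma_k)M_\alpha$ is symmetric if we take $\gamma_k=(-1)^k(2k+1)$ for $\alpha=2$ and $\gamma_k=(-1)^k(k+1)^2$ for $\alpha=3$. Thus $\mathbf l={\rm diag}(\gamma_k)\mathbf b$. Differentiating \eqref{jac} and multiplying by $\mathbf l^\top$, we find that
\[
\mathbf l^\top\mathbf b=t_n\gamma_{n-1}B_{n-1}^{(\alpha)}(z)\,(B_n^{(\alpha)})'(z).
\]
At a zero, the differential recurrence of the GBPs \cite{KF} reduces to
\[
(2n+\alpha-2)z^2(B_n^{(\alpha)})'(z)=2nB_{n-1}^{(\alpha)}(z).
\]
Therefore $\kappa(z)\approx|\mathbf b|^2/|B_{n-1}^{(\alpha)}(z)|^2$.

We next show that $|\mathbf b|\approx1$. We use the identities
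\begin{equation}\label{ids}
B_{k+1}=(2k+1)zB_k+B_{k-1},\qquad (k+1)zB_k^{(3)}=B_{k+1}-B_k,
\end{equation}
with $B_{-1}=1$. Multiplying the first by $\overline{B_k}$ and summing gives
\[
{\rm Re}\,(-z)\sum_{k<j}(2k+1)|B_k|^2=1-{\rm Re}\,(B_j\overline{B_{j-1}}).
\]
For $\alpha=2$ we take $j=n$, where $B_n(z)=0$. For $\alpha=3$ we take $j=n+1$, where $B_{n+1}(z)=B_n(z)$. In both cases, the right-hand side is at most one. By \eqref{zeros} and \eqref{ids}, $|\mathbf b|$ is polynomially bounded, and its first entry is $1$. Hence
\begin{equation}\label{kap1}
\kappa(z)\approx|B_{n-1}^{(\alpha)}(z)|^{-2}.
\end{equation}

\smallskip
\emph{Step 2: Bessel functions.} Let $s=-1/z$, so that ${\rm Re}\,s>0$, and put
\[
\mathcal I_k=\sqrt{2\pi s}\,I_{k+1/2}(s),\qquad \mathcal K_k=\sqrt{2s/\pi}\,K_{k+1/2}(s).
\]
The explicit formulas for half-integer orders and the Wronskian relation \cite[Chapter 10]{DLMF} give
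\[
\re^sB_k=\mathcal I_k+(-1)^k\mathcal K_k,\qquad \re^s(B_k\mathcal I_{k+1}-B_{k+1}\mathcal I_k)=2(-1)^k .
\]
Define $(\mathcal I,\mathcal K)=(\mathcal I_n,\mathcal K_n)$ for $\alpha=2$, and $(\mathcal I,\mathcal K)=(\mathcal I_n-\mathcal I_{n+1},\mathcal K_n+\mathcal K_{n+1})$ for $\alpha=3$. Then $B_n^{(\alpha)}(z)=0$ is equivalent to
\begin{equation}\label{eig}
\mathcal I=(-1)^{n+1}\mathcal K .
\end{equation}
For $\alpha=2$, it follows that $|B_{n-1}|=2/|\re^s\mathcal I|$. For $\alpha=3$, we get $|B_n|=2/|\re^s\mathcal I|$, and $B^{(3)}_{n-1}=(2n+1)B_n/n$ by \eqref{ids}. Thus \eqref{kap1} becomes
\begin{equation}\label{kap2}
\kappa(z)\approx\re^{2{\rm Re}\,s}|\mathcal I|^2=\re^{2{\rm Re}\,s}|\mathcal I\mathcal K| .
\end{equation}

\smallskip
\emph{Step 3: the largest value.} Write $s=nw$, so that $|w|\le2$ by \eqref{zeros}. The formula $\mathcal I_k=s\int_{-1}^1\re^{st}P_k(t)\,\rd t$ gives $|\mathcal I|\le4|s|\re^{{\rm Re}\,s}$. Zeros with ${\rm Re}\,w\le1/4$ therefore have $\kappa(z)\le n^C\re^n$. This is negligible, as $2w_*>1$.

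For the other zeros, we use the uniform asymptotics \cite[\S10.41]{DLMF}
\[
I_\nu(\nu w)\sim\frac{\re^{\nu\eta(w)}}{\sqrt{2\pi\nu}\,(1+w^2)^{1/4}},\qquad K_\nu(\nu w)\sim\sqrt{\frac\pi{2\nu}}\,\frac{\re^{-\nu\eta(w)}}{(1+w^2)^{1/4}},
\]
which hold on compact subsets of ${\rm Re}\,w>0$. They show that $\mathcal I_{n+1}/\mathcal I_n$ and $\mathcal K_n/\mathcal K_{n+1}$ tend to $\phi(w)$, where $0<|\phi|<1$. Consequently, $\mathcal I\re^{-n\eta}$ and $\mathcal K\re^{n\eta}$ converge locally uniformly to zero-free holomorphic functions of $w$. From \eqref{eig} and \eqref{kap2}, we obtain
\[
{\rm Re}\,\eta(w)=O(1/n),\qquad\kappa(z)\approx\re^{2n\,{\rm Re}\,w}.
\]
Now $\eta'(w)=\sqrt{1+w^{-2}}$ has negative imaginary part in the first quadrant, and exceeds one on the positive axis. Hence ${\rm Re}\,\eta(w)\ge\eta({\rm Re}\,w)$, and ${\rm Re}\,w\le w_*+O(1/n)$.

Conversely, near $w_*$ we have $\mathcal I/\mathcal K=\exp(2n\eta+\psi_n)$, where the $\psi_n$ are holomorphic and uniformly bounded. Take $j\in\{0,1\}$ with $j\equiv n+1\pmod 2$. By Rouch\'e's theorem, the equation $2n\eta+\psi_n=\ri\pi j$ has a root $w=w_*+O(1/n)$. This root solves \eqref{eig}, so $\max_z\kappa(z)\approx\re^{2w_*n}$.
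\end{proof}

\begin{rem}
The constant $2w_*=1.3254868\ldots$ is the one that governs the real zero of the GBPs in \cite{BSV}. The factor $\re^{2w_*n}$ is about $10^{16}$ at $n=28$, which is the largest order for which \cite{TT} obtained reliable eigenvalues in double precision. It is about $10^8$ at $n=14$, close to the turning point of the errors in \cite{KSWX}.
\end{rem}

\section{Concluding remarks}\label{s6}

We have shown that the loss of digits in time-parallel solvers for wave problems cannot be removed by a better basis or better shifts. It obeys the law \eqref{law}. A single round with the minimal number of solves loses half of the digits, and no single round with $O(N)$ solves keeps them all. On the other hand, one round beyond the resolution limit restores full accuracy, so the algorithm of Section \ref{s4} lies between diagonalisation and the QZ decomposition in an optimal way.

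Theorem \ref{main} concerns exponents under worst-case rounding errors. The non-asymptotic Theorems \ref{core} and \ref{alg} contain factors polynomial in $N$, and in the latter case exponential in $r$, which we have not optimised. The model counts solves and limits only the depth of the products with $A$. To reach two points per wavelength, our program uses $O(\sqrt{N\Lambda})$ products per solve, whereas its Crank--Nicolson version uses $O(1)$. The borderline case $\rho=1$, variable coefficients and numerical tests of the algorithm are not treated here.

\end{document}
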